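# A Short Proof of Regularity for Systems with Continuous Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous counters hold non-negative rationals and may execute a fraction of an instruction. Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche showed that the instruction sequences leading from one configuration to another form an effectively regular language. Their proof alternates two decompositions of path-schemes.

We give a short, self-contained proof of this theorem. Averaging runs shows that a non-empty word is in the language as soon as each of its positions lies in a subword that is. By Higman's lemma, subwords of bounded length suffice, and regularity follows. A sufficient bound can be found by solving systems of linear inequalities.

## 1 Introduction

Counters record how many processes, messages or other resources a system holds. Over the natural numbers they are expensive to analyse, so they are often relaxed to *continuous counters*, whose instructions may be scaled by any rational $0<\alpha\le 1$. Reachability then becomes decidable in polynomial time for Petri nets [2], and NP-complete in the presence of control states [3].

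Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche [1] discovered that the instruction sequences leading between two given configurations even form an effectively regular language. Consequently, continuous counters can be added to lossy channel systems, higher-order pushdown automata and many other models without losing decidability of reachability. Their proof, the only one we know of, refines path-schemes by two alternating procedures, in the style of the KLM decomposition for vector addition systems.

### 1.1 Outline of Main Results

We reprove their theorem in full. Regularity comes from two observations.

1. A run along a subword of $w$ is a run along $w$ in which some fractions are zero. An average of such runs is another one. So if every position of $w$ is used by some subword in the language, then $w$ is in the language.
2. For a single position, being used by such a subword is an upward closed property. By Higman's lemma, only subwords up to some length need to be inspected.

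To compute an automaton, we try larger and larger lengths until linear programming confirms that the length suffices. The proof uses no lemma of [1] and assumes no earlier result on continuous counters. Section 7 credits the known ideas on which it draws.

## 2 Preliminaries and Main Results

### 2.1 Preliminaries

A *continuous vector addition system* (CVAS) is a finite set $\Sigma\subset\mathbb Z^d$, which we also treat as an alphabet. Its *configurations* are the vectors in $\mathbb Q_+^d$, where $\mathbb Q_+$ denotes the non-negative rationals. For configurations $\mathbf p,\mathbf q$ and a word $w=t_1\cdots t_\ell$, we write $\mathbf p\xrightarrow{w}\mathbf q$ if there are rational *fractions* $\alpha_1,\dots,\alpha_\ell\in(0,1]$ such that

$$\mathbf p+\sum_{i=1}^{k}\alpha_it_i\ge \mathbf 0\quad\text{for all }k\le \ell,\qquad\text{and}\qquad \mathbf p+\sum_{i=1}^{\ell}\alpha_it_i=\mathbf q. \tag{1}$$

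Such a choice of fractions is a *run* along $w$. We let $L_\Sigma^{\mathbf x,\mathbf y}=\{w\in\Sigma^*\mid \mathbf x\xrightarrow{w}\mathbf y\}$.

We write $u\preceq w$, and call $u$ a *subword* of $w$, if deleting some letters of $w$ gives $u$. We need two textbook facts.

- **Higman's lemma** [4]. Every set of words over a finite alphabet has finitely many $\preceq$-minimal elements.
- **Linear programming** [5]. It is decidable whether a finite system of strict and non-strict linear inequalities with rational coefficients has a rational solution.

### 2.2 Main Result: Effective Regularity

**Theorem 2.1** ([1, Theorem 2.2]). *Let $\Sigma\subset\mathbb Z^d$ be a CVAS and let $\mathbf x,\mathbf y\in\mathbb Q_+^d$. Then $L_\Sigma^{\mathbf x,\mathbf y}$ is regular, and an NFA for it can be computed from $\Sigma$, $\mathbf x$ and $\mathbf y$.*

From now on we fix $\Sigma,\mathbf x,\mathbf y$ and write $L$ for $L_\Sigma^{\mathbf x,\mathbf y}$.

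## 3 An Example

We borrow the running example of [1]:

$$a=(1,0,0),\quad b=(-1,1,0),\quad c=(0,-1,1),\quad \mathbf x=(0,0,0),\quad \mathbf y=(0,\tfrac14,\tfrac14).$$

The fractions $\frac12,\frac12,\frac14$ show that $abc\in L$. Two copies of $abc$ together use every position of $abacbc$. Their average is a run along that word:

| | $a$ | $b$ | $a$ | $c$ | $b$ | $c$ |
|---|---|---|---|---|---|---|
| first copy | 1/2 | 1/2 | 0 | 1/4 | 0 | 0 |
| second copy | 0 | 0 | 1/2 | 0 | 1/2 | 1/4 |
| average | 1/4 | 1/4 | 1/4 | 1/8 | 1/4 | 1/8 |

In contrast, $abca\notin L$, because its last letter leaves the first counter positive. Thus $L$ is not upward closed, and we have to look at each position separately.

## 4 Key Concepts and Proof Overview

### 4.1 Witnesses and Monomials

A *position* of a word $w$ is a factorization $w=uav$ with $a\in\Sigma$. A *witness* for this position is a pair $(u',v')$ with

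$$u'\preceq u,\qquad v'\preceq v,\qquad u'av'\in L.$$

Its *size* is $\max(|u'|,|v'|)$. For $n\in\mathbb N$, let $\mathrm{Bad}_n$ be the set of words in which some position has no witness of size at most $n$.

A *monomial* is a language $A_0^*a_1A_1^*\cdots a_kA_k^*$ with $k\ge0$, $a_j\in\Sigma$ and $A_j\subseteq\Sigma$. Taking all $A_j$ empty shows that every single word forms a monomial.

### 4.2 The Four Ingredients

**Lemma 4.1 (Averaging).** *If every position of a non-empty word $w$ has a witness, then $w\in L$.*

**Lemma 4.2 (Small Witnesses).** *There is an $n$ with $L\cap\mathrm{Bad}_n=\emptyset$.*

**Lemma 4.3 (Bad Words).** *For every $n$, the set $\mathrm{Bad}_n$ is a finite union of monomials. These can be computed using finitely many membership tests for $L$.*

**Lemma 4.4 (Monomial Test).** *Given $\Sigma,\mathbf x,\mathbf y$ and a monomial $M$, it is decidable whether $M\cap L=\emptyset$. In particular, membership in $L$ is decidable.*

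### 4.3 Proof of Effective Regularity

*Proof of Theorem 2.1.* By Lemma 4.1, every non-empty word outside $\mathrm{Bad}_n$ belongs to $L$. Hence, whenever $L\cap\mathrm{Bad}_n=\emptyset$, we have

$$L\setminus\{\varepsilon\}=\Sigma^+\setminus\mathrm{Bad}_n. \tag{2}$$

Such an $n$ exists by Lemma 4.2, and $\mathrm{Bad}_n$ is regular by Lemma 4.3. So $L$ is regular.

To find such an $n$, try $n=0,1,2,\dots$ in turn. By Lemmas 4.3 and 4.4, we can compute the monomials of $\mathrm{Bad}_n$ and check whether they are all disjoint from $L$. Once they are, we build an automaton for the right-hand side of (2), and add $\varepsilon$ exactly if $\mathbf x=\mathbf y$. ∎

**Division of the proof.** Section 5 proves the first three lemmas, which give regularity. Section 6 proves the fourth, which is needed only for effectiveness.

## 5 Witnesses

*Proof of Lemma 4.1.* Let $w=t_1\cdots t_\ell$. Let $P$ be the set of rational vectors $\alpha\in[0,1]^\ell$ that satisfy (1) with $\mathbf p=\mathbf x$ and $\mathbf q=\mathbf y$. Since $P$ is defined by linear constraints, it is closed under taking averages.

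A witness for the $j$-th position gives a subword of $w$ that uses this position and lies in $L$. Take a run from $\mathbf x$ to $\mathbf y$ along this subword, and assign the fraction $0$ to the deleted positions. This yields $\alpha^{(j)}\in P$ whose $j$-th entry is positive.

The average $\frac1\ell\sum_{j=1}^\ell\alpha^{(j)}$ lies in $P$, and all its entries are positive. It is therefore a run from $\mathbf x$ to $\mathbf y$ along $w$. ∎

*Proof of Lemma 4.2.* Take a new letter $\#$, and let $W_a=\{u\#v\mid uav\in L\}$ for $a\in\Sigma$. By Higman's lemma, some $n$ bounds the lengths of the minimal elements of all the sets $W_a$.

Consider a position $uav$ of a word in $L$. Then $u\#v\in W_a$, so $u'\#v'\preceq u\#v$ for some minimal element $u'\#v'$ of $W_a$. As $\#$ occurs only once, $u'\preceq u$ and $v'\preceq v$. Thus $(u',v')$ is a witness of size at most $n$. ∎

*Proof of Lemma 4.3.* Let $\mathrm{sub}(w)$ be the set of subwords of $w$ of length at most $n$. Let $S,T$ range over the finitely many sets of words of length at most $n$, and put $[S]=\{w\mid \mathrm{sub}(w)=S\}$. Whether a position $uav$ has a witness of size at most $n$ depends only on $\mathrm{sub}(u)$, $a$ and $\mathrm{sub}(v)$. More precisely,

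$$\mathrm{Bad}_n=\bigcup_{(S,a,T)\,:\;SaT\,\cap\, L=\emptyset}[S]\,a\,[T].$$

Each set $SaT$ is finite, so membership tests determine which triples occur. It remains to write $[S]$ as a finite union of monomials.

Consider the deterministic automaton that starts in $\{\varepsilon\}$ and, on reading $a$, moves from $T$ to $T\cup\{za\mid z\in T,\ |z|<n\}$. After reading $w$, it is in state $\mathrm{sub}(w)$. Its states can only grow, so a state that has been left is never visited again. Hence $[S]$ is the union of the monomials $A_0^*a_1\cdots a_kA_k^*$, taken over the finitely many paths

$$\{\varepsilon\}=S_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}S_k=S$$

through distinct states, where $A_j$ is the set of letters that loop at $S_j$. ∎

## 6 The Monomial Test

We first describe reachability along a single star $A^*$ by linear constraints. The description is a variant of one by Fraca and Haddad [2].

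A set $B\subseteq\Sigma$ *touches* counter $i$ if $t(i)\neq0$ for some $t\in B$. A configuration is *$B$-positive* if it is positive on every counter that $B$ touches. A *listing* of $B$ is a word in $B^*$ that contains each letter of $B$ exactly once.

**Lemma 6.1 (Stars).** *For $A\subseteq\Sigma$ and configurations $\mathbf p,\mathbf q$, the following are equivalent.*

1. *$\mathbf p\xrightarrow{w}\mathbf q$ for some $w\in A^*$.*
2. *There are a set $B\subseteq A$, listings $u,v$ of $B$, $B$-positive configurations $\mathbf p',\mathbf q'$, and rationals $\lambda_t>0$ for $t\in B$, such that*
$$\mathbf p\xrightarrow{u}\mathbf p',\qquad \mathbf q'=\mathbf p'+\sum_{t\in B}\lambda_tt,\qquad \mathbf q'\xrightarrow{v}\mathbf q.$$

*Proof.* (2 ⇒ 1). We follow the segment from $\mathbf p'$ to $\mathbf q'$ in small rounds. Choose an integer $N\ge1$ with $N\ge\lambda_t$ for all $t\in B$, and with

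$$\frac1N\sum_{t\in B}\lambda_t|t(i)|\le\min\big(\mathbf p'(i),\mathbf q'(i)\big)\quad\text{for every touched counter } i. \tag{3}$$

Fire $u^N$ from $\mathbf p'$, giving each occurrence of $t$ the fraction $\lambda_t/N$. After $j$ copies of $u$, we are at $\mathbf p'+\frac jN(\mathbf q'-\mathbf p')$. So a touched counter starts each copy with at least the right-hand side of (3), and within the copy it drops by at most the left-hand side. The other counters do not change. Hence $\mathbf p'\xrightarrow{u^N}\mathbf q'$, and we can take $w=uu^Nv$.

(1 ⇒ 2). Fix a run along $w$. Let $B$ be the set of letters in $w$, and let $\mu_t>0$ be the sum of the fractions of $t\in B$. Then $\mathbf q-\mathbf p=\sum_{t\in B}\mu_tt$.

Let $u=t_1\cdots t_m$ list $B$ in the order of first occurrence in $w$. For a small rational $0<\delta<1$, fire $u$ from $\mathbf p$ with the fractions $\delta,\delta^2,\dots,\delta^m$. Consider a touched counter $i$.

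- If $\mathbf p(i)>0$, the counter stays positive when $\delta$ is small.
- If $\mathbf p(i)=0$, let $t_j$ be the first letter of $u$ with $t_j(i)\ne0$. It is also the first letter of $w$ to change counter $i$, so $t_j(i)>0$. Along $u$, the counter is $0$ before $t_j$. From then on it equals $\delta^jt_j(i)+O(\delta^{j+1})$, which is positive when $\delta$ is small.

So for all small $\delta$ we have $\mathbf p\xrightarrow{u}\mathbf p'$, with $\mathbf p'$ being $B$-positive and all fractions at most $\delta$.

Read backwards, the given run leads from $\mathbf q$ to $\mathbf p$ using the negated letters. The same argument therefore gives a listing $v$ of $B$ and a $B$-positive $\mathbf q'$ with $\mathbf q'\xrightarrow{v}\mathbf q$, again with fractions at most $\delta$.

Subtracting the effects of $u$ and $v$ from $\mathbf q-\mathbf p$ gives $\mathbf q'-\mathbf p'=\sum_{t\in B}\lambda_tt$ with $\lambda_t\ge\mu_t-2\delta$. These numbers are positive for small $\delta$. ∎

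*Proof of Lemma 4.4.* The monomial $A_0^*a_1\cdots a_kA_k^*$ meets $L$ if and only if there are configurations $\mathbf p_0,\mathbf q_0,\dots,\mathbf p_k,\mathbf q_k$ such that:

- $\mathbf p_0=\mathbf x$ and $\mathbf q_k=\mathbf y$;
- $\mathbf q_{j-1}\xrightarrow{a_j}\mathbf p_j$ for $1\le j\le k$;
- $A_j,\mathbf p_j,\mathbf q_j$ satisfy condition 2 of Lemma 6.1 for $0\le j\le k$.

For each $j$ there are finitely many choices of $B,u,v$. Once these are made, all requirements are linear equations and inequalities in the configurations, the fractions and the numbers $\lambda_t$. So it suffices to test finitely many linear systems for a rational solution. ∎

This completes the proof of Theorem 2.1.

## 7 Comparison with Earlier Work

**The path-scheme decomposition.** The proof in [1] builds a tree of path-schemes. One procedure splits a scheme into perfect ones, whose repeated parts are *gatherings* with prescribed first and last occurrences. A second procedure extracts a subset of $L$ from a perfect scheme and splits the remainder. This requires a lifting theorem, which starts from a normal form for runs taken from [3] and redistributes fractions among inserted letters. Termination follows from a lexicographic ranking and Kőnig's lemma.

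Our proof has no gatherings, no perfectness, no lifting theorem and no tree. The saving comes from Lemma 4.1, which lets each position be served by a different run. The runs need no normal form, and averaging keeps the counters non-negative without any estimate.

**Known ingredients.** Convexity of continuous reachability goes back at least to Recalde, Teruel and Silva [6], and combining solutions to enlarge their support is used in [2]. The duplication of factors in [1, Section 3.1] is a special case of Lemma 4.1. The automaton in Lemma 4.3 is that of Simon's congruence [7]. Enumerating candidates until an emptiness test succeeds is the method of van Leeuwen [8] and of Valk and Jantzen [9].

Section 6 is not new in substance. It follows the ideas of [2] and their logical encodings in [3, 10]. Lemma 4.4 is a special case of Blondin and Haase's decidability theorem [3], which [1] uses as a black box. A reader who accepts that theorem can skip Section 6.

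To our knowledge, the new step is to characterize $L$ position by position and to apply Higman's lemma to words with one distinguished position.

## 8 Conclusion

CVAS languages are regular because runs can be averaged and the subword ordering is a well-quasi-ordering. Section 5 uses nothing about $\mathbb Q_+^d$ except convexity. So regularity, though not necessarily its effectiveness, persists when the configurations are confined to an arbitrary convex subset of $\mathbb Q^d$.

**Complexity.** Appendix A shows that our algorithm meets the Ackermannian upper bound of [1]. The gap to the non-elementary lower bound of [1] remains open.

**A well-quasi-ordering.** The conclusion of [1] asks for a well-quasi-ordering under which $L$ is upward closed. Appendix B gives one that depends only on the alphabet. Neither appendix is needed for Theorem 2.1.

## References

[1] A. R. Balasubramanian, M. Hague, R. Majumdar, R. S. Thinniyam, G. Zetzsche. General decidability results for systems with continuous counters. arXiv:2511.21559, 2025.

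[2] E. Fraca, S. Haddad. Complexity analysis of continuous Petri nets. *Fundamenta Informaticae* 137(1), 2015.

[3] M. Blondin, C. Haase. Logics for continuous reachability in Petri nets and vector addition systems with states. *LICS*, 2017.

[4] G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.

[5] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[6] L. Recalde, E. Teruel, M. Silva. Autonomous continuous P/T systems. *ICATPN*, 1999.

[7] I. Simon. Piecewise testable events. *Automata Theory and Formal Languages*, LNCS 33, 1975.

[8] J. van Leeuwen. Effective constructions in well-partially-ordered free monoids. *Discrete Mathematics* 21, 1978.

[9] R. Valk, M. Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. *Acta Informatica* 21, 1985.

[10] M. Blondin, A. Finkel, C. Haase, S. Haddad. Approaching the coverability problem continuously. *TACAS*, 2016.

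[11] P. A. Abdulla, A. Collomb-Annichini, A. Bouajjani, B. Jonsson. Using forward reachability analysis for verification of lossy channel systems. *Formal Methods in System Design* 25(1), 2004.

## A Complexity

We bound the number $n$ of Lemma 4.2, adapting the splitting of stars in [1, Section 6.3]. Let $s$ be the bit size of the input.

**Short words in monomials.** A solvable system of linear inequalities has a solution of polynomial bit size [5, Chapter 10]. This includes strict inequalities: replace each $e>0$ by $e\ge\eta$ and maximize $\eta\le1$. Applied to the systems of Lemma 4.4, this shows that $N$ in (3) can be taken at most exponential.

So there is a fixed increasing polynomial $\pi$ with the following property. If a monomial with $m$ stars meets $L$, then it contains a word of $L$ of length at most $2^{\pi(m+s)}$. Put

$$f(m)=m+2^{\pi(m+s)},\qquad G_0(m)=m,\qquad G_r(m)=(G_{r-1}\circ f)^{m+1}(m),$$

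where the last exponent denotes iteration. All these functions are monotone and at least the identity.

**Proposition A.1.** *Lemma 4.2 holds with $n=f(G_{|\Sigma|}(2))$.*

*Proof.* Let $u\#v$ be minimal in $W_a$, and let $w=uav$. It suffices to show that $|w|\le n$. We maintain a factorization $w=w_0a_1w_1\cdots a_kw_k$ and sets $A_j$ with $w_j\in A_j^*$, such that the distinguished occurrence of $a$ is one of the $a_j$. We start with $w=uav$ and $A_0=A_1=\Sigma$.

Let $m=k+1$ be the number of stars. The current monomial contains $w\in L$. So it contains a word $z=z_0a_1\cdots a_kz_k\in L$ with $z_j\in A_j^*$ and $|z|\le f(m)-m$. If $z_j\preceq w_j$ for all $j$, then minimality gives $w=z$, so $|w|\le f(m)$ and we stop.

Otherwise, some $z_j=c_1\cdots c_\ell$ is not a subword of $w_j$. Matching its letters greedily shows that, for some $i\le\ell$,

$$w_j\in(A_j\setminus\{c_1\})^*\,c_1\cdots c_{i-1}\,(A_j\setminus\{c_i\})^*.$$

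We refine the factorization accordingly and call this a step of *rank* $r=|A_j|\ge1$. It replaces a star over $r$ letters by stars over $r-1$ letters, and leaves at most $f(m)$ stars.

We claim that, starting from at most $m$ stars, every sequence of steps of rank at most $r$ is finite and leaves at most $G_r(m)$ stars. For $r=0$ there are no steps. For $r\ge1$, no step of the sequence creates a star over $r$ letters, so at most $m$ steps have rank $r$. These cut the sequence into at most $m+1$ stretches of smaller rank, and the claim follows by induction.

Hence we stop with at most $G_{|\Sigma|}(2)$ stars, which gives $|w|\le n$. ∎

The algorithm of Section 4.3 runs in time elementary in $n+s$. The recursion for $G_r$ is that of Ackermann's function, with an exponential base function. So the running time is primitive recursive for fixed $|\Sigma|$ and Ackermannian in general.

## B A Well-Quasi-Ordering

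For $w,w'\in\Sigma^+$, write $w\sqsubseteq w'$ if every position of $w'$ is used by some embedding of $w$ into $w'$ as a subword.

**Proposition B.1.** *The relation $\sqsubseteq$ is a well-quasi-ordering on $\Sigma^+$, and $L\setminus\{\varepsilon\}$ is upward closed for it.*

*Proof.* Upward closure is immediate from Lemma 4.1.

Let $\bar\Sigma$ be a disjoint copy of $\Sigma$. Let $D(w)$ be the set of words over $\Sigma\cup\bar\Sigma$ that have no subword $u\bar av$ with $uav=w$. Then $w\sqsubseteq w'$ if and only if $D(w)\subseteq D(w')$, so $\sqsubseteq$ is a quasi-ordering.

Each $D(w)$ is downward closed for $\preceq$. Every such language is a finite union of products of *atoms* $A^*$ and $\{a,\varepsilon\}$ [11]. View this expression as a sequence of words over the finite set of atoms. Deleting atoms or whole products can only shrink its language.

The general form of Higman's lemma [4] states that finite sequences over a well-quasi-ordered set are well-quasi-ordered by embedding. Applying it twice shows that every infinite sequence $w_1,w_2,\dots$ has indices $i<j$ with $D(w_i)\subseteq D(w_j)$. ∎
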